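\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\J}{\mathcal J}
\newcommand{\C}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title{Subadjunction for tangent vectors on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a subadjunction inequality, with an error term of optimal order, for
the non-klt curves of a weighted homogeneous surface singularity. It gives a
bound for the separation of tangent vectors by $K_X+mL$ at such a point which
does not depend on the multiplicity of the singularity, on the Seshadri
constant of $L$, or on $K_X$.
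\end{abstract}

\maketitle

\section{Main Result}

We work over $\C$ and prove the following.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property.
Let $X$ be a smooth projective threefold, $L$ an ample Cartier divisor, and $V$
an effective divisor such that $L-V$ is nef. Let $P$ be a point of $V$. Assume
that in some analytic coordinates at $P$ the divisor $V$ is defined by a reduced
weighted homogeneous polynomial with weights $a\le b\le N$. Then
$K_X+mL$ generates $1$-jets at $P$ for all $m\ge C_0\,b/a$.
\end{theorem}

The singularity need not be isolated, and its degree and its largest weight are
arbitrary. One can take for $V$ a member of $|L|$. One can also take a fiber of
a morphism to a curve, after adding enough fibers to $L$. This is the setting of
Miranda's examples, in which the Seshadri constant at $P$ is arbitrarily small
\cite[\S5.2]{L}.

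Fujita's freeness conjecture is proved in \cite{O}, following the linear bound
of \cite{H}. For tangent vectors I know of no bound on $m$ that depends only on
the dimension, even for threefolds. The criteria of \cite{D} and \cite{S} use
$2K_X$ in place of $K_X$. Theorem~\ref{main} falls short of such a bound, since
it needs the divisor $V$ and involves the ratio $b/a$.

The difficulty is that the subadjunction theorem \cite[Theorem~1]{K2} concerns
the first jump of the multiplier ideal, where a one-dimensional minimal center
is smooth. A tangent vector is detected by a later jump. Its center may be a
curve of $L$-degree $1$ with arbitrarily many branches at $P$, and then the
cutting down of \cite{AS} has no bounded cost. We show that the cost per branch
decreases in proportion to the number of branches.

We use the following terminology. A divisor $A$ \emph{generates $1$-jets} at $P$
if $H^0(X,A)\to\mathcal O(A)\otimes\mathcal O/\fm_P^2$ is surjective. Weights
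are positive integers. We write $\J(D)$ and $\J(D\cdot\fa^t)$ for multiplier
ideals, and the zero set of $\J(D)$ is the \emph{non-klt locus} of $D$. The
following facts are in \cite[Chapter~9]{L}. We have $\J(D)_P=\mathcal O_P$ if
$\mult_PD<1$. On a smooth threefold, $\J(D)\subset\fm_P^2$ if $\mult_PD\ge4$.
If $\fa\otimes\mathcal O(B)$ is globally generated and $A-D-tB$ is ample, then
$H^1(\mathcal O(K_X+A)\otimes\J(D\cdot\fa^t))=0$ (Nadel vanishing).

\section{Positivity}

Grade $\C[x,y,z]$ by the weights $(1,1,N)$. A homogeneous polynomial defines a
divisor on the total space $\mathbb L$ of $\mathcal O_{\mathbb P^1}(N)$. Near the
fiber over $p\in\mathbb P^1$ we use a local parameter $u$ at $p$ and the fiber
coordinate $z$. Theorem~\ref{main} rests on the following inequality.

\begin{theorem}\label{pos}
There are absolute constants $k_0$ and $C_1$ with the following property.
Let $f\in\C[x,y,z]$ be homogeneous, of degree $k\ge k_0$ in $z$, and without
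multiple factors involving $z$. Let $\gamma$ be a rational number with
$1/k\le\gamma<1$, and let $D=\gamma\operatorname{div}(f)$ on $\mathbb L$. For
$p\in\mathbb P^1$ let $\kappa_p\ge0$ be the least integer such that
$u^{\kappa_p}\in\J(D)$ along the fiber over $p$. If
$\sum_p\kappa_p\ge N+\sigma$ for an integer $\sigma\ge1$, then
\[
\gamma\deg f\ \ge\ 2N+\sigma-C_1\frac{\sigma^2}{N}.
\]
\end{theorem}

For $\gamma k=2$ there is no error term, and the inequality is the positivity of
the moduli part for pointed rational curves \cite{K1}. For $\gamma k>2$ one must
give the section at infinity a negative coefficient, and condition (3) of
\cite[Theorem~2]{K2} fails.

Let $v$ be the valuation on the field of Puiseux series in $u$, with $v(u)=1$.
For a series $\beta$ with $v(\beta)\ge0$ and a rational number $s\ge0$, put
\[
v_{\beta,s}\Bigl(\sum c_j(z-\beta)^j\Bigr)=\min_j\,(v(c_j)+js).
\]
Up to scaling these are the divisorial valuations with center in the fiber, and
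$v_{\beta,s}$ has log discrepancy $1+s$ (see \cite[Chapter~4]{FJ}). Hence
\begin{equation}\label{crit}
g\in\J(D)\text{ along the fiber}\iff
v_{\beta,s}(g)+1+s>v_{\beta,s}(D)\text{ for all }\beta,s .
\end{equation}

A homogeneous polynomial $F$ is \emph{horizontal} if it has no nonconstant
factor in $\C[x,y]$. Let $k(F)$ be its degree in $z$, and let
$q(F)=\deg F-k(F)N$ be the degree of its leading coefficient. If $\alpha_i$ are
its roots at $p$, and $n(s)$ is the number of $i$ with $v(\alpha_i-\beta)\le s$,
then
\[
v_{\beta,r}(F)=\int_0^r(k(F)-n(s))\,ds .
\]

We need two lemmas. The first is a weak form of the Milnor--Wood bound for
sections of surface bundles (see \cite{B}), and is related to the moving target
inequality of \cite{Y}. We prove it by the argument of the $\lambda$-lemma
\cite{MSS}.

\begin{lemma}\label{abc}
Let $F$ be reduced and horizontal with $k(F)\ge2$, and put
$\rho_p=\min_{i\ne j}v(\alpha_i-\alpha_j)$. Call $p$ \emph{ordinary} if all
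$\alpha_i$ lie in $\C((u))$ and $v(\alpha_i-\alpha_j)=\rho_p$ for all $i\ne j$.
Let $S\subset\mathbb P^1$ be a finite set with $|S|\ge3$ which contains all
points that are not ordinary. Then $N-\sum_p\rho_p\le C_2|S|$ for an absolute
constant $C_2$.
\end{lemma}

\begin{proof}
The differences $\alpha_i-\alpha_j$ are multivalued sections of $\mathcal O(N)$.
Near $p$, the function $\log\max|\alpha_i-\alpha_j|-\rho_p\log|u|$ is bounded and
subharmonic. The Riesz measures of these functions glue to a positive measure
$\omega$ on $\mathbb P^1$, without atoms and of mass $N-\sum\rho_p$.

Pull $\omega$ back by a universal covering $\{|t|<1\}\to\mathbb P^1\setminus S$.
The result is the Riesz measure of
$\log\max|(\alpha_i-\alpha_j)/(\alpha_2-\alpha_1)|$. Number the roots so that
this function vanishes at $t=0$. For $i\ge3$, the holomorphic function
$(\alpha_i-\alpha_1)/(\alpha_2-\alpha_1)$ omits $0$ and $1$, and has modulus at
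most $1$ at $t=0$. By Schottky's theorem it is bounded by an absolute constant on
$|t|\le3/4$. By Jensen's formula the mass of $\{|t|\le1/2\}$ is bounded by an
absolute constant.

The covering was arbitrary, so the same bound holds for every hyperbolic disc of
that radius. We integrate over the centers of the discs in a fundamental domain,
whose area is $2\pi(|S|-2)$, and apply Fubini's theorem.
\end{proof}

Fix an integer $J\ge1$. For a binary form $F=l_1\cdots l_k$, where the $l_i$ are
linear, define
\[
\Phi(F)=\sum_{|I|=J+1}\ \prod_{i<j\in I}\det(l_i,l_j)^2\prod_{i\notin I}l_i^{2J}.
\]
This is a form of degree $2J(k-J-1)$, whose coefficients are homogeneous
polynomials of degree $2J$ in those of $F$. It satisfies
$\Phi(F\circ A)=(\det A)^{J(J+1)}\,\Phi(F)\circ A$ for $A\in GL_2$. It vanishes
if $F$ has at most $J$ distinct roots. The next lemma is a variant of Kronecker's
criterion on Hankel determinants. Its role here was suggested by the classical
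description of the binary forms whose fourth transvectant vanishes.

\begin{lemma}\label{cov}
If $F$ is a polynomial of degree $k>J$ with distinct roots, over a field of
characteristic $0$, then $\Phi(F)\ne0$.
\end{lemma}

\begin{proof}
Put $t_i=(\alpha_i-z)^{-1}$. For polynomials in $T$ whose coefficients are
rational functions of $z$, put $\langle A,B\rangle=\sum_iA(t_i)B(t_i)$. By the
Cauchy--Binet formula, $\Phi(F)/F^{2J}$ is the Gram determinant of
$1,T,\dots,T^J$.

Suppose that it vanishes. Let $j\le J$ be minimal such that the pairing is
degenerate in degrees $\le j$. Then $j\ge1$, and there is a monic $A$ of degree
$j$ such that $M_e=\langle A,T^e\rangle$ vanishes for $e\le j$. The polynomial
$A^*=\partial_zA+T^2\partial_TA-jTA$ has degree at most $j$. Since
$dt_i/dz=t_i^2$,
\[
dM_e/dz=\langle A^*,T^e\rangle+(e+j)M_{e+1}.
\]
Taking $e<j$ shows that $A^*$ is a multiple of $A$. Then $M_e=0$ for all $e$ by
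induction. So $A$ vanishes at the $k$ distinct $t_i$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
Write $f=f^vF$, where $f^v\in\C[x,y]$ and $F$ is horizontal. Put
\[
c=\gamma k=2+\eta,\qquad q_p=\gamma\ord_pf^v,\qquad \mu=2N+\sigma-\gamma\deg f .
\]
If the theorem is false, there is a sequence of examples with $k\to\infty$ and
$\mu N/\sigma^2\to\infty$. The symbols $O$ and $o$ refer to this sequence, and
are uniform in $p$.

\emph{Step 1. A model of $\mathbb L$.}
Lower some of the $\kappa_p$ so that $\sum\kappa_p=N+\sigma$. If $\kappa_p>0$,
then by \eqref{crit} there are $\beta_p$ and $r$ with
$v_{\beta_p,r}(D)\ge\kappa_p+r$. Let $r_p$ be the least such $r$ for this
$\beta_p$. If $\kappa_p=0$, put $\beta_p=0$ and $r_p=0$. Write
$v_p=v_{\beta_p,r_p}$, and let $n_p(s)$ be the function $n(s)$ for $F$ and
$\beta_p$. If $r_p>0$, then minimality and concavity give
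\begin{equation}\label{min}
v_p(D)=\kappa_p+r_p,\qquad \gamma(k-n_p(s))>1\quad(0\le s<r_p).
\end{equation}
Put
\[
Q=\tfrac12\Bigl(\sum r_p-N\Bigr),\quad \theta_p=r_p-\kappa_p,\quad
\ell_p=\int_0^{r_p}n_p(s)\,ds,\quad e_p=\gamma\ell_p-\theta_p .
\]
Then $e_p=\eta r_p+q_p$ if $r_p>0$, and $e_p=\kappa_p\le q_p$ if $r_p=0$.

Let $G$ be a homogeneous polynomial, viewed as a binary form of some degree
$k(G)\ge\deg_zG$. Given rational numbers $w_p\le v_p(G)$, almost all zero, put
\[
G_p(\lambda)=u^{-w_p}G(u,\beta_p+u^{r_p}\lambda),\qquad
H(G)=\deg G-\sum w_p+k(G)Q .
\]
The coefficients of $G_p$ have $v\ge0$. The degrees and transformation rules of
discriminants and resultants give
\begin{equation}\label{inv}
\begin{aligned}
\sum_pv(\Disc G_p)&=2(k(G)-1)H(G),\\
\sum_pv(\Res(G_p,G'_p))&=k(G')H(G)+k(G)H(G'),
\end{aligned}
\end{equation}
provided that the discriminant, respectively the resultant, is not zero. All
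terms on the left are nonnegative. This is the method of \cite{CH}.

For a product $G$ of factors of $F$ we always take $k(G)=\deg_zG$ and
$w_p=v_p(G)$. Then $G_p$ is primitive, $H$ is additive, and, with $\ell_p(G)$
defined as for $F$,
\begin{equation}\label{out}
\sum_p\ell_p(G)=k(G)Q+H(G)-q(G).
\end{equation}
Let $H=H(F)$. By \eqref{inv}, $H(G)\ge0$ for a factor $G$ of $F$ with
$k(G)\ne1$. If $k(G)=1$, the resultant of $G$ and $F/G$ gives
$(k-2)H(G)\ge-H$. Applying this to $G$ and to $F/G$, we get
\begin{equation}\label{fac}
-H\le H(G)\le2H\quad\text{for every factor $G$ of $F$.}
\end{equation}
Let $\delta_p=v(\Disc F_p)$. Factoring $F_p$ into primitive linear forms, we find
\begin{equation}\label{del}
\delta_p\ge\int_0^{r_p}n_p(n_p-1)\,ds+\int_{r_p}^\infty(k-n_p)(k-n_p-1)\,ds .
\end{equation}
Finally, the sum over $p$ of $q_p+\gamma v_p(F)\ge\kappa_p+r_p$ reads
\begin{equation}\label{basic}
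\mu+\gamma H\le\eta Q .
\end{equation}

\emph{Step 2. Orders of magnitude.}
We have $kQ\ge-H$ by \eqref{out}. If $\eta\le0$, then $|\eta|\le c$ gives
$\eta Q\le\gamma H$, so $\mu\le0$ by \eqref{basic}. Hence $\eta>0$. The identity
\[
\eta N+\gamma q(F)+\sum q_p+\mu=\sigma
\]
bounds each of its four terms by $\sigma$. Thus $N/\sigma\to\infty$ and
$\eta\to0$. Also $Q\ge\mu/\eta\ge\mu N/\sigma$, so $Q/\sigma\to\infty$. By
\eqref{inv}, \eqref{out} and \eqref{basic},
\begin{equation}\label{size}
H\le\tfrac12\eta kQ,\qquad \sum\delta_p\le\eta k^2Q,\qquad
\sum\ell_p=(1+o(1))kQ .
\end{equation}
The Cauchy--Schwarz inequality and \eqref{del} give
\[
\Bigl(\sum\ell_p\Bigr)^2\le(N+2Q)\Bigl(\sum\ell_p+\sum\delta_p\Bigr).
\]
So $kQ\le(1+o(1))(N+2Q)(1+\eta k)$. The terms $Q$, $\eta kQ$ and
$\eta kN\le\sigma k$ are $o(kQ)$. Therefore $kQ=O(N)$, and
\begin{equation}\label{small}
\eta k=o(1),\qquad \sum e_p=O(\sigma)=o(Q),\qquad \sum|\theta_p|=O(Q).
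\end{equation}

\emph{Step 3. There are many degenerate fibers.}
Call $p$ \emph{tame} if $|\theta_p|\le1/4$, $\delta_p<1/2$, and the leading
coefficient of $F$ does not vanish at $p$. All but $o(kQ)$ points are tame.

At a tame point we may assume that $\beta_p\in\C[[u]]$, without changing $v_p$.
Otherwise the first non-integral exponent $s_0$ of $\beta_p$ is less than $r_p$.
For $s_0<s<r_p$, each conjugate of the disc $v(z-\beta_p)>s$ contains more than
$k/3$ roots, by \eqref{min}. So $s_0$ has denominator $2$, and $n_p(s)>k/3$. Then
$r_p-s_0\ge1/4$, and \eqref{del} contradicts $\delta_p<1/2$.

For tame $p$, let $F_p^0\in\C[[u]][\lambda]$ be the primitive form defined like
$F_p$, with $\kappa_p$ in place of $r_p$. The number
\[
\ell_p^0=\int_0^{\kappa_p}n_p(s)\,ds=k\kappa_p-v_{\beta_p,\kappa_p}(F)
\]
is an integer. If $\ell_p^0=0$, then $v_{\beta_p,\kappa_p}(D)\ge2\kappa_p$, so
$r_p\le\kappa_p$ and $v(\Disc F_p^0)\le\delta_p<1$. In this case the discriminant
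and the leading coefficient of $F_p^0$ are units, so $p$ is ordinary.

We claim that $\rho_p\le r_p-\ell_p+\delta_p$ for every $p$. If $\ell_p=0$, this
follows from $\delta_p\ge k(k-1)(\rho_p-r_p)$ and $\delta_p\ge0$. If $\ell_p>0$,
let $s_0=\min v(\alpha_i-\beta_p)<r_p$. Then $\rho_p\le s_0$ by \eqref{min}, and
$\ell_p\le r_p-s_0+\delta_p$ by \eqref{del}. This proves the claim, and it gives
\[
N-\sum\rho_p\ge-2Q+\sum\ell_p-\sum\delta_p=(1+o(1))kQ .
\]
By Lemma~\ref{abc}, the number of tame points with $\ell_p^0\ge1$ is at least a
fixed positive multiple of $kQ$. We discard those at which $\ell_p$, $\delta_p$
or $e_p$ is far above the average allowed by \eqref{size} and \eqref{small}. This
leaves a set $\mathcal P$ of tame points with $|\mathcal P|\ge c_0kQ$, for a
fixed $c_0>0$, on which
\[
\ell_p^0\ge1,\qquad \ell_p=O(1),\qquad \delta_p=O(\eta k),\qquad e_p=o(1/k).
\]

\emph{Step 4. These fibers have few distinct roots.}
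Fix $p\in\mathcal P$ and drop the index $p$. Since $\theta\ge-e$, we have
$\ell\ge\ell^0-ke\ge1-o(1)$. So $\theta=\gamma\ell-e$ is positive and of exact
order $1/k$. Put $\tau=\ell-\ell^0=\int_\kappa^rn\,ds$. The Cauchy--Schwarz
inequality and \eqref{del} give $\tau^2\le\theta(\tau+\delta)$. Hence
\begin{equation}\label{tau}
\tau=O(1/k+\sqrt\eta\,).
\end{equation}

Let $s_1\ge r$ be the second largest of the numbers $v(\alpha_i-\beta)$, counted
with repetition. Suppose that $j\ge2$ of these numbers are $\ge s_1$, and that
$j'\le1$ of them are $>s_1$. The Newton polygon shows that $(j-j')s_1$ is an
integer, so $s_1-\kappa\ge1/j$. By \eqref{del},
\[
\tfrac12>\delta\ge j(j-1)(s_1-r)\ge(j-1)(1-j\theta).
\]
Thus $j>1/(2\theta)$. By \eqref{del} again,
\[
\tau':=\int_r^{s_1}(k-n-j')\,ds\le\frac{\delta}{j-1}=o(1/k).
\]

For $s$ slightly larger than $s_1$, the number $v_{\beta,s}(F)-j's$ is an
integer. Therefore $v_{\beta,r}(F)\equiv j'\theta-\tau'$ modulo $\mathbb Z$. On
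the other hand,
\[
v_{\beta,r}(F)=kr-\ell\equiv k\theta-\tau=2\ell^0+\tau+\eta\ell-ke .
\]
So $\tau+\eta\ell-ke-j'\theta+\tau'$ is an integer. Each of its terms is $o(1)$,
so it is zero. Since $e\ge\eta r\ge\eta$, it follows from \eqref{tau} that
$k\eta=O(1/k+\sqrt\eta\,)$, that is, $\eta k^2=O(1)$.

Now $\delta=O(1/k)=O(\theta)$, while $\delta\ge n(\kappa)(n(\kappa)-1)\theta$ by
\eqref{del}. Hence $n(\kappa)=O(1)$. Modulo $u$, the form $F_p^0$ has the root
$\lambda=0$ with multiplicity $k-n(\kappa)$. So there is a fixed $J$ such that
$F_p^0\bmod u$ has at most $J$ distinct roots, for all $p\in\mathcal P$. For this
$J$,
\begin{equation}\label{div}
u\ \text{ divides }\ \Phi(F_p^0)\qquad(p\in\mathcal P).
\end{equation}

\emph{Step 5. The contradiction.}
By Lemma~\ref{cov}, $\Phi(F)\ne0$. Fix an integer $E>2J$ with $2J/E\le c_0/2$.
Write $F=F_0F_1$, where $F_0$ is the product of the irreducible factors that
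divide $\Phi(F)$ more than $E$ times. Then $k(F_0)\le2Jk/E$. Write
$\Phi(F)=F_2G$, where $F_2$ divides $F_1^E$ and $G$ is prime to $F_1$. For $G$
we take
\[
k(G)=2J(k-J-1)-k(F_2),\qquad w_p=2Jv_p(F)-J(J+1)r_p-v_p(F_2).
\]
Then $G_p=\Phi(F_p)/F_{2,p}$, which has coefficients with $v\ge0$ by Gauss's
lemma. Also $H(G)=2JH-H(F_2)\le(2J+E)H$ by \eqref{fac}. So \eqref{inv},
\eqref{size} and \eqref{small} give
\begin{equation}\label{res}
\sum_pv(\Res(F_{1,p},G_p))=O(kH)=o(kQ).
\end{equation}

At each $p\in\mathcal P$ there is a root $\alpha$ with
$s=v(\alpha-\beta_p)<\kappa_p$. If it is a root of $F_0$, then
$\ell_p(F_0)\ge\ell_p^0(F_0)\ge1$. By \eqref{out}, this happens for at most
$k(F_0)Q+2H\le(c_0/2+o(1))kQ$ points. At the other points of $\mathcal P$,
$\alpha$ is a root of $F_1$.

Take such a point. For $t\in\{\kappa_p,r_p\}$, consider the form defined like
$G_p$ with $t$ in place of $r_p$. Its value at a primitive vector representing
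the root $\alpha$ has valuation
\[
v(G(\alpha))-2Jv_{\beta_p,t}(F)+J(J+1)t+v_{\beta_p,t}(F_2)+k(G)(t-s).
\]
For $t=\kappa_p$ this is at least $1$, by \eqref{div} and Gauss's lemma. Passing
to $t=r_p$ adds $2J\tau-J(J+1)\theta-\tau(F_2)$, where $\tau(F_2)\le E\tau$ is
defined like $\tau$. This change is $o(1)$. Hence
$v(\Res(F_{1,p},G_p))\ge1/2$ at $(c_0/2-o(1))kQ$ points at least, which
contradicts \eqref{res}.
\end{proof}

Points of bounded multiplicity are handled by a dimension count, which needs no
hypothesis on the singularity.

\begin{lemma}\label{bounded}
Let $L$ be an ample divisor on a smooth projective threefold $X$, let $V$ be
effective with $L-V$ nef, and let $P\in V$. Then $K_X+mL$ generates $1$-jets at
$P$ for $m\ge100\mult_PV$.
\end{lemma}

\begin{proof}
Put $M=\mult_PV$ and $n=m-2$. It suffices to find, for each irreducible curve $C$
through $P$, a member of some $|l(n+1)L|$ with multiplicity $\ge4l$ at $P$ and
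$<l$ along $C$. Indeed, the asymptotic multiplier ideal of the systems
$|l(n+1)L\otimes\fm_P^{4l}|$ is then contained in $\fm_P^2$ and has an isolated
zero at $P$, and Nadel vanishing applies. If $C\not\subset V$, take $4lV$ plus a
general divisor.

Let $C$ lie on a component $S$ of $V$. Let $S'\to S$ be a resolution, and $C'$ a
curve on $S'$ mapping onto $C$. By the Hodge index theorem, a big class $B$ on
$S'$ has volume at most $(B\cdot L)^2/(L^2\cdot S)$. So the volume of
$nL-\frac12C'$ is at most $n^2(L^2\cdot S)-n/2$. Hence for large $l$ there is a
subspace $W\subset H^0(X,lnL)$, of dimension at least $nl^2/4-o(l^2)$, whose
nonzero elements have order $<l/2$ along $C'$.

Let $t$ be the section defining $V$. For large $l$ and $0\le i<l/(2M)$, the
divisor $lL-iV=(l-i)L+i(L-V)$ is free, by Fujita's vanishing theorem and
Castelnuovo--Mumford regularity. Choose a section $s_i$ of it with
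$s_i(P)\ne0$. The sum $\sum_it^is_iW$ is direct, and its nonzero elements have
multiplicity $<l$ along $C$, as one sees from the lowest power of $t$. Its
dimension is at least $nl^3/(8M)-o(l^3)$. This exceeds $\binom{4l+2}{3}$, so some
nonzero element has multiplicity $\ge4l$ at $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{bounded} we may assume that $\mult_PV\ge\max(8,4k_0)$. Let
$x_1,x_2,z$ be the coordinates of weights $a,b,N$, and let $f_V$ be the equation
of $V$. Trivialize $K_X+mL$ near $P$, and let $\varphi\ne0$ be a linear form on
$\mathcal O/\fm_P^2$. We must find a global section on which $\varphi$ is not
zero.

Let $\gamma$ be the least number with $\varphi(\J(\gamma V))=0$. Then
$0<\gamma\le\min(1/2,1/k_0)$. Write $\varphi=\sum\varphi_w$ according to the
weights $w\in\{0,a,b,N\}$. The ideal $\J(\gamma V)$ is homogeneous at $P$, so
each $\varphi_w$ vanishes on it. Put
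\[
d=\gamma\deg f_V,\qquad \mu_w=a+b+N+w-d .
\]
Away from the origin, the non-klt locus of $\gamma V$ consists of finitely many
$\C^*$-orbits $B$. Let $e_B$ be the order of the stabilizer of $B$.

\emph{Claim.} If $\varphi_w\ne0$ and $\mu_w>0$, there is a set $\mathcal B_w$ of
non-klt orbits with the following properties.
\begin{enumerate}
\item[(i)] $\varphi_w(h)=0$ for every homogeneous $h$ of weight $w$ which lies in
$\J(\gamma V)$ along the orbits in $\mathcal B_w$.
\item[(ii)] $\mu_w\sum_{B\in\mathcal B_w}1/e_B=O(b/a)$.
\end{enumerate}
From now on the implied constants are absolute.

If $h$ is homogeneous of weight $w$ and lies in $\J(\gamma V)$ away from the
origin, then it does so at the origin, because $\mu_w>0$. So the set of all
non-klt orbits satisfies (i). We have $d<4N$ and $\mu_w\le4N$. Hence
$c=\gamma\deg_zf_V$ is less than $4$, and the $z$-axis contributes at most $4$
to (ii).

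Let $\pi(x,y,z)=(x^a,y^b,z)$, and put
\[
f=\pi^*f_V,\qquad D=\gamma\operatorname{div}(f),\qquad
\nu=x^{a-1}y^{b-1},\qquad \sigma=a+b .
\]
Then $f$ has no multiple factor involving $z$. Locally, $h\in\J(\gamma V)$ if and
only if $\nu\,\pi^*h\in\J(D)$. Since $V$ is reduced, the coefficient $q_p$ of the
fiber over $p$ in $D$ satisfies
\begin{equation}\label{vert}
\ord_p\nu+1-q_p\ge1/2 .
\end{equation}
Let $t_p$ be the supremum of the $s\ge0$ such that some disc $v(z-\beta)>s$ with
$v(\beta)\ge0$ contains more than $1/\gamma$ roots of $f$, or $0$ if there is no
such disc. The discriminant of the horizontal part of $f$ has order at least
$t_p/(2\gamma^2)$ at $p$, and degree at most $2cd/\gamma^2$. Hence
\begin{equation}\label{depth}
\sum_pt_p\le64N .
\end{equation}

A non-klt orbit $B$ other than the $z$-axis lifts to points of $\mathbb L$ at
which $\nu\notin\J(D)$. By \eqref{crit} and \eqref{vert}, more than $1/\gamma$
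roots pass through such a point, and its image $p$ satisfies
\begin{equation}\label{low}
(c-1)t_p\ge1/2 .
\end{equation}
So we may assume that $c>1$, and each fiber contains at most three such points.
If $x_1x_2\ne0$ on $B$, there are $ab/e_B$ points over $B$. If $x_1$ or $x_2$
vanishes on $B$, there are $b/e_B$ or $a/e_B$ of them, in a single fiber.
Therefore the orbits lying over a $(\mathbb Z/a\times\mathbb Z/b)$-invariant set
$T\subset\mathbb P^1$ satisfy
\begin{equation}\label{count}
\sum_B\frac1{e_B}\le\frac{3|T|}{ab}+\frac6a .
\end{equation}

Suppose that $w\le b$. Then $(c-1)N+\mu_w\le3b$. By \eqref{depth} and
\eqref{low}, only $O(b)$ fibers contain non-klt orbits. By \eqref{count}, the set
of all orbits satisfies (ii).

Suppose that $w=N>b$. Then $\varphi_w$ is a multiple of $\partial/\partial z$. If
the $z$-axis is non-klt, it alone satisfies (i) and (ii), so assume that it is
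not. Call $p$ \emph{solvable} if $\nu z-\zeta_p(u)\in\J(D)$ along the fiber for
some holomorphic germ $\zeta_p$.

First let all points be solvable, and define $\kappa_p$ as in
Theorem~\ref{pos}. If $\sum\kappa_p<N+\sigma$, there is a form $\zeta(x,y)$ of
degree $N+\sigma-2$ with $\zeta\equiv\zeta_p\bmod u^{\kappa_p}$ for all $p$.
Project $\nu z-\zeta$ to the eigenspace of $\nu$ under the Galois group of $\pi$.
We obtain a homogeneous element $z-\zeta_0(x_1,x_2)$ of $\J(\gamma V)$, which is
impossible. So $\sum\kappa_p\ge N+\sigma$. As $\deg_zf>1/\gamma\ge k_0$,
Theorem~\ref{pos} gives
\[
\mu_N\le C_1\sigma^2/N .
\]
By \eqref{depth} and \eqref{low}, only $O(N)$ fibers contain non-klt orbits. By
\eqref{count}, the set of all orbits satisfies (ii).

Now let $p$ be unsolvable. The non-klt orbits lying over $p$ satisfy (i). The
discs $v(z-\beta')>s$ that contain more than half of the roots are nested and
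Galois invariant. So there is a holomorphic germ $\beta$ lying in all of them: if
there are any, take the mean of the roots common to all. The discs not containing
$\beta$ contain at most half of the roots. Hence for all $\beta'$ and $s$,
\[
v_{\beta',s}(D)\le q_p+s+v_{\beta',s}(z-\beta)+\max(c-2,0)\,t_p .
\]
Since $\nu(z-\beta)\notin\J(D)$, it follows from \eqref{crit} and \eqref{vert}
that $(c-2)t_p\ge1/2$. As $(c-2)N+\mu_N\le\sigma$, we get $\mu_N<\sigma$ and
$t_p\ge N/(2\sigma)$. By \eqref{depth}, $p$ has $O(b)$ conjugates under the
Galois group of $\pi$. Now \eqref{count} gives (ii), and the Claim is proved.

For a non-klt orbit $B$, let $\omega_B$ be the maximum of $\mu_w/e_B$ over the
$w$ with $B\in\mathcal B_w$, or $0$ if there is no such $w$. Choose an integer
$m'=O(b/a)$ with $m'>\sum\omega_B$. Let $C$ be the reduced union of the curves
through $P$ in the non-klt locus of $\gamma V$. Its branches at $P$ are the
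closures of the orbits $B$, and $L$ has degree at least $1$ on each component of
$C$. By Riemann--Roch on the normalization, for large $l$ there is a section $g$
of $lm'L|_C$, nonzero on each component, with $\ord_Bg>l\omega_B$ for all $B$.

Let $\fa\subset\mathcal O_X$ be the ideal of the zero scheme of $g$. If $C$ is
empty, let $\fa=\fm_P$. For large $l$, the section $g$ lifts to $X$ and
$I_C\otimes\mathcal O(lm'L)$ is globally generated. So
$\fa\otimes\mathcal O(lm'L)$ is globally generated. We show that for small
$\epsilon>0$ the form $\varphi$ vanishes on
\[
\J'=\J((\gamma-\epsilon)V\cdot\fa^{1/l}).
\]

Let $h=\sum h_j$ be the weighted expansion of a germ in $\J'$, and let
$\varphi_w\ne0$. If $\mu_w\le0$, then $h_w=0$, as one sees from the weighted
blow-up, because $\fa\subset\fm_P$. If $\mu_w>0$, then by (i) it is enough to
show that $h_w\in\J(\gamma V)$ along each $B\in\mathcal B_w$.

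Suppose that this fails for $B$. Choose a plane $S$, defined by setting one
coordinate equal to $1$, which meets $B$ at a point $y_0$. The action map
$\psi:\C\times S\to\C^3$, $(t,y)\mapsto t\cdot y$, is generically finite, and its
Jacobian is a constant multiple of $t^{a+b+N-1}$. On a fixed log resolution of
$(S,V|_S)$ there is a divisor $E$ over $y_0$, of log discrepancy $A_E$, with
$\ord_Eh_w+A_E\le\gamma\ord_Ef_V$. For an integer $\lambda\ge e_B\ord_Bg$,
consider the valuation
\[
\tilde v\Bigl(\sum t^jg_j(y)\Bigr)=\min_j\,(j+\lambda\ord_Eg_j)
\]
on $\C\times S$. Its log discrepancy is $1+\lambda A_E$, and
$\tilde v(\psi^*\fa)\ge e_B\ord_Bg>l\mu_w$. Thus
\[
\tilde v(\psi^*h)+a+b+N+\lambda A_E-\gamma\,\tilde v(\psi^*f_V)
\ \le\ \mu_w\ <\ \tilde v(\psi^*\fa)/l .
\]
This contradicts $h\in\J'$ when $\epsilon$ is small. Only finitely many pairs
$(B,E)$ occur, so $\epsilon$ can be chosen independently of $h$.

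The quotient $\J((\gamma-\epsilon)V)/\J'$ has finite support, and $\varphi$
induces a nonzero linear form on it. For $m\ge m'+1$ the divisor
$(m-m')L-(\gamma-\epsilon)V$ is ample. By Nadel vanishing, the global sections of
$\mathcal O(K_X+mL)\otimes\J((\gamma-\epsilon)V)$ surject onto this quotient.
So $\varphi$ is nonzero on one of them.
\end{proof}

\begin{remark}
The order $1/N$ of the error term in Theorem~\ref{pos} is optimal. Take $N+2$
points of $\mathbb L$ in distinct fibers which do not lie on one section. Let $f$
define the union of the $N+2$ sections that pass through all but one of the
points, and let $\gamma=2/(N+1)$. Each point is non-klt, so $\sigma=2$ is
allowed, and $\gamma\deg f=2N+2-2/(N+1)$.

The inequality is false for arbitrary boundaries. For $N=2R$, give the section
$z=0$ the coefficient $1-1/N$, and give the two sections $z=(x^R\pm y^R)^2$ the
coefficient $1/2+1/N$. This divisor is non-klt over each of the $N+2$ zeros of
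$xy(x^N-y^N)$, but its degree is $2N+1$.
\end{remark}

\begin{remark}
The factor $b/a$ in Theorem~\ref{main} comes from the quotient $\sigma^2/ab$,
and I do not know whether it can be removed. For an arbitrary singularity one
would like to pass to a weighted tangent cone. That cone need not be reduced, so
the second example above shows that Theorem~\ref{pos} alone cannot give a bound
for all threefolds.
\end{remark}

\begin{thebibliography}{MSS}

\bibitem[AS]{AS} U. Angehrn and Y.-T. Siu, \emph{Effective freeness and point
separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[B]{B} R. I. Baykur, \emph{Flat bundles and commutator lengths},
arXiv:1206.3512.

\bibitem[CH]{CH} M. Cornalba and J. Harris, \emph{Divisor classes associated to
families of stable varieties, with applications to the moduli space of curves},
Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988), 455--475.

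\bibitem[D]{D} J.-P. Demailly, \emph{A numerical criterion for very ample line
bundles}, J. Differential Geom. \textbf{37} (1993), 323--374.

\bibitem[FJ]{FJ} C. Favre and M. Jonsson, \emph{The valuative tree}, Lecture
Notes in Math. 1853, Springer, 2004.

\bibitem[H]{H} J. Han, \emph{A linear bound for Fujita's freeness conjecture},
arXiv:2609.01574.

\bibitem[K1]{K1} Y. Kawamata, \emph{Subadjunction of log canonical divisors for
a subvariety of codimension $2$}, Contemp. Math. \textbf{207} (1997), 79--88.

\bibitem[K2]{K2} Y. Kawamata, \emph{Subadjunction of log canonical divisors II},
Amer. J. Math. \textbf{120} (1998), 893--899.

\bibitem[L]{L} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II},
Springer, 2004.

\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of
rational maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 193--217.

\bibitem[O]{O} OpenAI, \emph{Fujita's freeness conjecture}, preprint, September
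2026, github.com/openai/math.

\bibitem[S]{S} Y.-T. Siu, \emph{Effective very ampleness}, Invent. Math.
\textbf{124} (1996), 563--571.

\bibitem[Y]{Y} K. Yamanoi, \emph{The second main theorem for small functions and
related problems}, Acta Math. \textbf{192} (2004), 225--294.

\end{thebibliography}

\end{document}
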